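\documentclass[11pt]{amsart}

\usepackage{fullpage}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Vol}{{\rm Vol}}
\newcommand{\oct}{{\rm oct}}
\newcommand{\tet}{{\rm tet}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\title{Pants blocks, sorting, and volumes of modular links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finite set of closed geodesics on the modular surface lifts to a link in the unit tangent bundle with hyperbolic complement. We determine how large the volume of this complement can be in terms of the total period $n$ of the associated continued fractions, which is also the braid index of the associated Lorenz link. The maximal order is $n\log n$. The best previous upper bound was quadratic, and our examples rule out the linear bound that had been proposed. We also find the sharp order for T-links in terms of the number of twisted strands. Both directions use the decomposition into blocks that comes from a path in the pants graph.
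\end{abstract}

\maketitle

\section{Introduction}

The unit tangent bundle of the modular surface is the complement of the trefoil knot in $S^3$. A finite set $\Gamma$ of oriented, primitive, closed geodesics therefore lifts to a link in the trefoil complement, called a \emph{modular link}. Ghys \cite{Ghys} showed that these links are the Lorenz links of Birman and Williams \cite{BW}. The complement $M_\Gamma$ of the link in the unit tangent bundle is hyperbolic \cite{FH,BrPS}, and one would like to read its volume from the coding of the geodesics. Each geodesic is named by a cyclic word
\[ L^{k_1}R^{l_1}\cdots L^{k_m}R^{l_m},\]
whose exponents are the partial quotients of a periodic continued fraction. The \emph{period} of $\Gamma$ is the total number $n$ of pairs $L^{k_i}R^{l_i}$ in its words. It equals the braid index of the Lorenz link \cite{BW,FW}. The goal of this paper is to determine how fast $\Vol(M_\Gamma)$ can grow with $n$.

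Bergeron, Pinsky and Silberman \cite{BPS} bounded the volume linearly by the length of $\Gamma$, which is comparable to $\sum_i\log\big((k_i+1)(l_i+1)\big)$. This bound is far from the truth when the exponents are large. Rodr\'iguez-Migueles \cite{RM1} proposed looking for a bound that is linear in the period, and later proved one for certain families \cite{RM2}. For general $\Gamma$, the best known bound depending only on the period is quadratic, and is due to Hui and Rodr\'iguez-Migueles \cite{HR}. We show that the correct order is $n\log n$.

Our tool is the one that Field, Kim, Leininger and Loving \cite{FKLL} use, following Agol \cite{Agol}, to bound volumes of end-periodic mapping tori. A path in the pants graph determines a link whose complement is built from octahedral blocks, one for each elementary move, and Dehn filling this link does not increase volume. We observe that each ear of the Lorenz template sorts the strands passing through it, and that a sorting algorithm can be carried out by elementary moves.

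To state the first theorem, let $n_k$ be the number of $L$--exponents of $\Gamma$ equal to $k$, and let
\[ H_L=\sum_{k\,:\,n_k>0}\frac{n_k}{n}\log_2\frac n{n_k}\]
be their entropy. Define $H_R$ in the same way from the $R$--exponents. We write $V_\oct$ and $V_\tet$ for the volumes of the regular ideal octahedron and tetrahedron.

\newcommand{\entropythm}{There is a constant $V_0$ such that every $\Gamma$ of period $n\geq2$ satisfies
\[\Vol(M_\Gamma)\leq 2V_\oct\, n\,(H_L+H_R+14)+V_0.\]}
\begin{theorem}\label{T:entropy}\entropythm\end{theorem}

Comparing with the probability distribution $1/(k(k+1))$ gives $nH_L\leq\sum_i\log_2\big(k_i(k_i+1)\big)$. So Theorem~\ref{T:entropy} contains the linear bound in terms of length for the modular surface. Since $H_L,H_R\leq\log_2 n$, it also gives the following.

\begin{corollary}\label{C:period}
If $\Gamma$ has period $n\geq 2$, then $\Vol(M_\Gamma)\leq 4V_\oct\, n\log_2n+28V_\oct\, n+V_0$. The same bound holds for the complement of the Lorenz link in $S^3$.
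\end{corollary}

Birman and Kofman \cite{BK} showed that Lorenz links coincide with \emph{T-links}. These are the closures of the positive braids
\begin{equation}\label{E:T-link}
\delta_2^{s_2}\delta_3^{s_3}\cdots\delta_r^{s_r}\,\delta_p^{\,q},\qquad \delta_j=\sigma_1\sigma_2\cdots\sigma_{j-1},\quad r\leq p,\quad s_j\geq 0,\quad q>0 .
\end{equation}
Champanerkar, Futer, Kofman, Neumann and Purcell \cite{CFKNP} bounded the volume of such a link by a cubic polynomial in $r$, independently of $p$, $q$ and the $s_j$. The same method improves this bound as well.

\newcommand{\Tthm}{There is a constant $V_1$ such that the closure $K$ of any braid \eqref{E:T-link} with $r\geq3$ satisfies
\[\Vol(S^3-K)\leq 2V_\oct\, r\,(\log_2r+7)+V_1.\]}
\begin{theorem}\label{T:T-link}\Tthm\end{theorem}

Next we show that the logarithm is needed in both bounds, even for knots.

\newcommand{\sharpthm}{There is a constant $C$ with the following property. For every $n\geq6$ there is a hyperbolic Lorenz knot $K$ of braid index $n$, which is the closure of a braid \eqref{E:T-link} with $r=n-1$ and $p=n$, such that
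\[\Vol(S^3-K)\geq \tfrac17\,n\log n-Cn.\]
The corresponding closed geodesic $\gamma$ has period $n$, and $\Vol(M_\gamma)$ satisfies the same inequality.}
\begin{theorem}\label{T:sharp}\sharpthm\end{theorem}

Thus no bound linear in the period exists. Finally, the answer is the same on every cusped surface. Given an ideal triangulation, a closed geodesic turns left or right in each triangle that it crosses. We define the period of a set of geodesics to be the total number of maximal strings of left turns.

\newcommand{\surfcor}{Let $X$ be an orientable, noncompact hyperbolic surface of finite area with an ideal triangulation. The supremum of the volumes of complements in $T^1X$ of lifts of sets of closed geodesics of period at most $n$ has order $n\log n$ as $n\to\infty$.}
\begin{corollary}\label{C:surfaces}\surfcor\end{corollary}

\subsection*{Outline of the paper}
Section~\ref{S:prelim} collects what we need about volume, hyperbolic manifolds bounded by pairs of pants, and the Lorenz template. In Section~\ref{S:blocks} we give the form of the block decomposition that we use. Section~\ref{S:sorting} implements merge sort in the pants graph and relates it to the braids \eqref{E:T-link}. Theorems~\ref{T:entropy} and~\ref{T:T-link} are proved in Section~\ref{S:upper}. In Section~\ref{S:sharp} we construct examples from covers of the figure-eight knot complement, and prove Theorem~\ref{T:sharp} and Corollary~\ref{C:surfaces}.

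\subsection{Related and future work}
The comparison between volume and pants distance goes back to Brock \cite{Brock}. Cremaschi, Rodr\'iguez-Migueles and Yarmola \cite{CRY} applied it to links in unit tangent bundles, and Rodr\'iguez-Migueles, Pinsky and Purcell \cite{RPP} found modular links with arithmetic complements. For lower bounds on the volumes of particular and random geodesics, see \cite{RM1,CKMV}. An upper bound of order $n\log n$ is known for knots with $n$ petals, by a different decomposition \cite{AK}.

Sorting by local moves on binary trees is an old idea, see Culik and Wood \cite{CW}. The use of hyperbolic volume to count such moves is due to Sleator, Thurston and Tarjan \cite{STT}. The Fibonacci lattices of Section~\ref{S:sharp} play the part that the bit-reversal permutation plays in Wilber's lower bound for search trees \cite{Wilber}. Lackenby and Yazdi \cite{LY} bound pants distance in general by intersection number. For the pairs that arise here their bound has order $n^2\log n$.

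We determine orders of growth only. The leading constants in Corollary~\ref{C:period} and Theorem~\ref{T:sharp} do not match, and it would be interesting to find the true one.

\section{Preliminaries}\label{S:prelim}

\subsection{Volume and Dehn filling}
Let $M$ be the interior of a compact orientable $3$--manifold whose boundary is a union of tori. We write $\Vol(M)$ for $V_\tet$ times its simplicial volume. We use the following results of Gromov \cite{Gromov} and Thurston \cite[Chapters 5 and 6]{Thurston}.

\begin{theorem}\label{T:volume}
\hfill
\begin{enumerate}
\item $\Vol(M)$ is the hyperbolic volume if $M$ is hyperbolic, and is zero if $M$ is Seifert fibered.
\item $\Vol$ is multiplicative under finite covers.
\item $\Vol$ is subadditive under gluing along tori. In particular, Dehn filling does not increase it.
\item If $M$ is hyperbolic and some of its cusps are filled along slopes that all tend to infinity, then the filled manifolds are eventually hyperbolic and their volumes converge to $\Vol(M)$.
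\end{enumerate}
\end{theorem}

\subsection{Manifolds bounded by pairs of pants}
Let $\Sigma$ be a surface of finite type. We regard boundary components as punctures, and write $\xi(\Sigma)$ for the number of curves in a pants decomposition. When $\Sigma$ is planar, an \emph{elementary move} replaces one curve of a pants decomposition by a curve that meets it twice and misses the others. We let $d(P,Q)$ be the least number of elementary moves that take $P$ to $Q$.

\begin{definition}
A $3$--manifold is \emph{pants-bounded} if it has a complete hyperbolic metric of finite volume whose boundary, possibly empty, is a union of totally geodesic thrice-punctured spheres.
\end{definition}

The next observation is standard, see \cite{Adams,Agol}.

\begin{lemma}\label{L:glue}
Gluing finitely many pants-bounded manifolds along pairs of boundary components gives a pants-bounded manifold, and the volumes add.
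\end{lemma}
\begin{proof}
Each gluing map is isotopic to an isometry. The cross-section of a rank one cusp is a flat annulus with geodesic boundary, so its two boundary circles have equal length. If we choose all these circles to have the same small length, then the cross-sections match, and the glued metric is complete.
\end{proof}

Given multicurves $\mu$ and $\nu$ on $\Sigma$, set
\[ N(\mu,\nu)=\Sigma\times[0,1]-\big(\mu\times\{0\}\cup\nu\times\{1\}\big).\]
Its double is the complement of a link in $\Sigma\times S^1$. We define $V(\mu,\nu)$ to be half the volume of the double. Deleting a curve from $\mu$ or $\nu$, or filling in a puncture of $\Sigma$, is a Dehn filling of the double. By Theorem~\ref{T:volume}, these operations do not increase $V$, and $V$ is multiplicative under finite covers of $\Sigma$.

Thurston's hyperbolization theorem \cite{Morgan} gives a metric with totally geodesic boundary on an acylindrical pared manifold. We need it in two cases.

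\begin{theorem}\label{T:hyperbolize}
\hfill
\begin{enumerate}
\item If $P$ and $Q$ are pants decompositions of $\Sigma$ with no curve in common and $\xi(\Sigma)\geq 1$, then $N(P,Q)$ is pants-bounded, with volume $V(P,Q)$.
\item Let $E$ be a compact, connected, orientable $3$--manifold with no spheres in its boundary. Fix a pants decomposition of its boundary components of genus at least two. Then there is a knot $J\subset E$ such that removing $J$, the pants curves and the boundary tori from $E$ leaves a pants-bounded manifold.
\end{enumerate}
\end{theorem}

In (2), the knot is provided by Myers \cite{Myers}. He shows that $E$ contains a knot whose exterior is irreducible, boundary irreducible, atoroidal and anannular.

A \emph{block} is the manifold $N(\alpha,\alpha')$, where $\alpha$ and $\alpha'$ are curves that meet twice on a four-punctured sphere. It is built from two regular ideal octahedra, so it is pants-bounded with volume $2V_\oct$ \cite[Lemma~2.3]{Agol}.

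\subsection{The Lorenz template}\label{S:template}
The Lorenz template is a branched surface with a semiflow. It consists of two bands, which leave the subintervals $[0,\frac13]$ and $[\frac23,1]$ of a branch line $[0,1]$ and return to it. The return map is $x\mapsto3x$ on the left band, labelled $L$, and $x\mapsto 3x-2$ on the right band, labelled $R$. Periodic orbits correspond to primitive cyclic words in $L$ and $R$.

\begin{theorem}[Ghys \cite{Ghys}; see also \cite{BPS}]\label{T:Ghys}
There is an embedding of the template in the trefoil complement such that the lift of every $\Gamma$ is isotopic to the union $K_\Gamma$ of the periodic orbits with the same words. After the trefoil is filled in, $K_\Gamma\subset S^3$ is the Lorenz link with these words.
\end{theorem}

Closed geodesics correspond to the words that contain both letters. Since $S^3-K_\Gamma$ is a Dehn filling of $M_\Gamma$, we have
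\begin{equation}\label{E:fill trefoil}
\Vol(S^3-K_\Gamma)\leq\Vol(M_\Gamma).
\end{equation}

We need a description of a neighborhood of the template. Delete the flow lines that land in the middle third of the branch line. The left band, with the part of its far end that lies over $[0,\frac13]$ glued back to its near end, is an annulus. We regard it as a subannulus of
\[A=[-1,2]\times\R/\Z,\qquad\text{with semiflow }(\rho,\theta)\mapsto(3^t\rho,\theta+t).\]
Orbits arrive from the other band along the arc $\sigma=[0,\frac13]\times\{0\}$, all from the same side of the annulus. They leave for the other band along $\tau=[\frac23,1]\times\{0\}$. The right band has the same description, with $\rho=1-x$.

It follows that all the links $K_\Gamma$ lie in one fixed handlebody $\mathcal H=\mathcal E_L\cup\mathcal E_R$ of genus three in the trefoil complement. Each of the \emph{ears} $\mathcal E_L$ and $\mathcal E_R$ is a copy of $A\times[0,1]$. A disk neighborhood of $\sigma\times\{1\}$ in $A\times\{1\}$ in each ear is glued to a disk neighborhood of $\tau\times\{0\}$ in $A\times\{0\}$ in the other, with $\sigma$ going to $\tau$.

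If $\Gamma$ has period $n$, then $K_\Gamma$ meets each ear in $n$ strands. The strand of a syllable $L^{k_i}$ descends from $(p_i,1)$ to $(q_i,0)$, and projects to the flow arc $\alpha_i\subset A$ from $p_i=(x_i,0)\in\sigma$ to $q_i=(3^{k_i}x_i,0)\in\tau$. This arc meets $\tau$ only at its end. The points $q_i$ are distinct, so the arcs $\alpha_i$ are pairwise disjoint.

\section{Block decompositions of products}\label{S:blocks}

The following is the construction of \cite{Agol} and \cite[Proposition~4.3]{FKLL}, adapted to a product.

\begin{proposition}\label{P:blocks}
Let $P$ and $Q$ be pants decompositions of a planar surface $\Sigma$ with $\xi=\xi(\Sigma)\geq1$. Then there is a link $\mathcal L\subset\Sigma\times(0,1)$ such that $N(P,Q)-\mathcal L$ is pants-bounded, with volume $2V_\oct\,(d(P,Q)+2\xi)$.
\end{proposition}

\begin{proof}
Choose a path $P=P_0,\dots,P_k=Q$ with $k=d(P,Q)+2\xi$ as follows. For each curve of $P$ in turn, perform a move on that curve and undo it. Then follow a shortest path to $Q$.

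For each curve $\alpha$ and each maximal interval of indices $i,\dots,j$ with $\alpha\in P_i\cap\dots\cap P_j$, remove the possibly degenerate annulus $\alpha\times[\frac ik,\frac jk]$ from $\Sigma\times[0,1]$. Because of the initial moves, no such annulus meets both ends of the product. Up to homeomorphism, removing an annulus that meets one end is the same as removing its curve from that end. Removing any other annulus is the same as removing its core. So the result is $N(P,Q)-\mathcal L$ for a link $\mathcal L$.

The $i$-th move takes place in a four-punctured sphere $Y_i$, and what remains of $Y_i\times[\frac{i-1}k,\frac ik]$ is a block. The rest of the manifold is a union of products of a thrice-punctured sphere with an interval. Each of these has at least one end on a block, again because of the initial moves, so it can be absorbed as a collar. Thus $N(P,Q)-\mathcal L$ is obtained by gluing $k$ blocks along boundary components, and Lemma~\ref{L:glue} applies.
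\end{proof}

Blocks also allow us to transfer a lower bound from one pants decomposition to a nearby one.

\begin{corollary}\label{C:Lipschitz}
Let $P$, $P'$ and $Q$ be pants decompositions of a planar surface with $\xi\geq1$, and suppose $P$ and $P'$ have no curve in common. Then
\[V(P,Q)\leq V(P,P')+2V_\oct\,(d(P',Q)+2\xi).\]
\end{corollary}

\begin{proof}
Stack $N(P',Q)-\mathcal L$ on top of $N(P,P')$. By Theorem~\ref{T:hyperbolize}(1), Proposition~\ref{P:blocks} and Lemma~\ref{L:glue}, the result is pants-bounded, and its volume is the right-hand side. It is the complement of a link in $N(P,Q)$. Hence the double of $N(P,Q)$ is a Dehn filling of its double.
\end{proof}

\section{Sorting in the pants graph}\label{S:sorting}

\subsection{Configurations}
A \emph{configuration} is a set $Z\subset\R^2$ of $m\geq2$ points with distinct $x$--coordinates and distinct $y$--coordinates. We work in the surface $\R^2-Z$, which has $\xi=m-2$.

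A nonempty subset $U\subset Z$ is \emph{rectangular} if it is the intersection of $Z$ with an axis-parallel rectangle. We write $[U]$ for the isotopy class of the boundary of that rectangle. This is also the class of the boundary of a small neighborhood of the convex hull of $U$. The curve is peripheral when $U$ is a single point or all of $Z$, and then we omit it from pants decompositions.

Let $P^x(Z)$ consist of the curves around the $j$ leftmost points, and $P^y(Z)$ of the curves around the $j$ lowest points, for $1<j<m$. A \emph{$y$--interval} is a set of points of $Z$ that are consecutive in height. A \emph{$y$--decomposition} is a pants decomposition by curves around $y$--intervals. Such decompositions correspond to binary trees whose leaves are the points of $Z$ in order of height.

\begin{lemma}\label{L:move}
Let $U_1,U_2,U_3\subset Z$ be rectangular sets such that $U_1\cup U_2$, $U_2\cup U_3$ and $U=U_1\cup U_2\cup U_3$ are rectangular. Suppose the convex hull of $U_1\cup U_2$ misses that of $U_3$, and the convex hull of $U_2\cup U_3$ misses that of $U_1$. Then $[U_1\cup U_2]$ and $[U_2\cup U_3]$ differ by an elementary move in the four-holed sphere bounded by $[U]$, $[U_1]$, $[U_2]$ and $[U_3]$.
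\end{lemma}

\begin{proof}
Choose points $u_i\in U_i$. The curve $[U_1\cup U_2]$ bounds a neighborhood of the union of the hulls of $U_1$ and $U_2$ with the segment $u_1u_2$. This segment misses the hull of $U_3$. The same holds for $[U_2\cup U_3]$ and the segment $u_2u_3$, which misses the hull of $U_1$. The two segments meet only at $u_2$, so the two curves meet twice.
\end{proof}

\begin{lemma}\label{L:intervals}
Every $y$--decomposition is within $m-2$ elementary moves of $P^y(Z)$. The same statement holds with $x$ in place of $y$.
\end{lemma}

\begin{proof}
Suppose the decomposition is not $P^y(Z)$. Then some node of its tree is an initial $y$--interval whose upper child is not a single point. Let $U_1$ be the lower child, and let $U_2$ and $U_3$ be the lower and upper children of the upper child. By Lemma~\ref{L:move}, one move replaces $[U_2\cup U_3]$ by $[U_1\cup U_2]$. This adds a curve of $P^y(Z)$ and removes none.
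\end{proof}

\begin{lemma}\label{L:merge}
Suppose a horizontal line divides $Z$ into nonempty sets $Z_1$ and $Z_2$. Then the pants decomposition $\{[Z_1],[Z_2]\}\cup P^x(Z_1)\cup P^x(Z_2)$ is within $m$ elementary moves of $P^x(Z)$.
\end{lemma}

\begin{proof}
Let $p$ be the rightmost point of $Z$, and say $p\in Z_1$. If $Z_1=\{p\}$, then the decomposition is already $P^x(Z)$. Otherwise, apply Lemma~\ref{L:move} to the sets $\{p\}$, $Z_1-p$ and $Z_2$. One move replaces $[Z_1]$ by $[Z-p]$. Now continue by induction inside $[Z-p]$.
\end{proof}

A set of points is \emph{monotone} if its order by height is the same as, or the reverse of, its order from left to right.

\begin{proposition}\label{P:sort}
Suppose horizontal lines divide $Z$ into monotone sets $Z_1,\dots,Z_e$ of sizes $m_1,\dots,m_e$. Let $H=\sum_i\frac{m_i}{m}\log_2\frac m{m_i}$. Then
\[d\big(P^x(Z),P^y(Z)\big)\leq m(H+3).\]
In particular, this distance is at most $m(\log_2m+3)$ for every configuration.
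\end{proposition}

\begin{proof}
By a theorem of Gilbert and Moore \cite{GM}, there is a binary tree whose leaves are $Z_1,\dots,Z_e$, in order of height, in which $Z_i$ has depth at most $\log_2(m/m_i)+2$. Identify each node with the union of the leaves below it. Let $Q$ consist of the curves around the nodes, together with all the $P^x(Z_i)$. Since each $Z_i$ is monotone, $Q$ is a $y$--decomposition. Hence $d(P^y(Z),Q)\leq m$ by Lemma~\ref{L:intervals}.

Now apply Lemma~\ref{L:merge} at each internal node, working from the leaves to the root. This ends at $P^x(Z)$. The number of moves is at most the sum of the sizes of the internal nodes, which is
\[\sum_i m_i\,{\rm depth}(Z_i)\leq m(H+2).\]
For the last statement, take the $Z_i$ to be single points.
\end{proof}

\subsection{Permutation braids}
Consider a disk with $m$ punctures on its horizontal axis. Let $P$ be the pants decomposition given by the round curves about the first $j$ punctures, for $1<j<m$. The full twist on the first $j$ strands is $\Delta_j^2=\delta_j^{\,j}$, and it fixes $P$.

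Each permutation $\pi$ of $\{1,\dots,m\}$ determines a unique positive braid $\beta_\pi$ in which any two strands cross at most once \cite{EM}. These are exactly the braids
\begin{equation}\label{E:normal form}
\prod_{j=2}^m\big(\sigma_{j-1}\sigma_{j-2}\cdots\sigma_{j-a_j}\big),\qquad 0\leq a_j\leq j-1.
\end{equation}
We let $Z_\pi$ be the configuration $\{(i,\pi(i))\}$.

\begin{lemma}\label{L:braids}
\hfill
\begin{enumerate}
\item If $\beta_\pi$ is given by \eqref{E:normal form}, $t_2,\dots,t_m\in\Z$, and $a_{m+1}=0$, then
\[\Delta_2^{2t_2}\cdots\Delta_m^{2t_m}\,\beta_\pi=\delta_2^{s_2}\cdots\delta_m^{s_m},\qquad\text{where } s_j=a_j-a_{j+1}+jt_j.\]
Every sequence of integers $s_2,\dots,s_m$ arises in this way.
\item Place a copy of $P$ at each end of such a braid, and straighten the strands. The resulting pair of pants decompositions is homeomorphic to $\big(P^x(Z_\pi),P^y(Z_\pi)\big)$.
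\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\delta_{j-1}^{-1}\delta_j=\sigma_{j-1}$, and $\sigma_{i+1}\delta_j=\delta_j\sigma_i$ for $1\leq i\leq j-2$. Induction on $a$ gives
\[\sigma_{j-1}\cdots\sigma_{j-a}=\delta_{j-1}^{-a}\delta_j^{\,a}\qquad(0\leq a\leq j-1),\]
where $\delta_1=1$. So \eqref{E:normal form} equals $\prod_j\delta_j^{\,a_j-a_{j+1}}$. The formula follows because $\Delta_j^2$ commutes with $\delta_i$ for $i\leq j$. Given the $s_j$, we solve $a_j\equiv s_j+a_{j+1}\pmod j$ for $j=m,m-1,\dots,2$ in turn.

(2) The twists fix $P$, so it is enough to consider $\beta_\pi$. Perturb $Z_\pi$ to be generic, and rotate it clockwise through a right angle. The left-to-right order starts as the order by $x$ and ends as the order by $y$. Each pair of points changes order at most once, and all the crossings have the same sign. So the points trace out $\beta_\pi$ or its mirror image. The copies of $P$ at the two ends are $P^x(Z_\pi)$ and the rotated image of $P^y(Z_\pi)$.
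\end{proof}

\section{Proofs of the upper bounds}\label{S:upper}

\subsection{The ears}
Let $\Gamma$ have period $n\geq2$, and use the notation of Section~\ref{S:template}. In the gluing disk around $\sigma$, in either ear, let $b_j$ bound a neighborhood of the subarc of $\sigma$ that contains the $j$ points $p_i$ with smallest $\rho$. Here $2\leq j\leq n$, and we take $b_n$ to be the boundary of the disk. Let $W_L$ be obtained from $\mathcal E_L$ by removing the strands of $K_\Gamma$, the sides $\partial A\times[0,1]$, and the curves $b_j$ in both gluing disks. Define $W_R$ in the same way.

\begin{lemma}\label{L:ear}
There is a link in the interior of $W_L$ whose complement is pants-bounded, with volume at most $2V_\oct\,n(H_L+7)$. The same holds for $W_R$, with $H_R$ in place of $H_L$.
\end{lemma}

\begin{proof}
Let $Z=\{p_1,\dots,p_n\}$ and $\Sigma={\rm int}(A)-Z$, so that $\xi(\Sigma)=n-1$. The arcs $\alpha_i$ are disjoint. We can therefore make the strands vertical by sliding each $q_i$ back along $\alpha_i$ to $p_i$. This identifies $W_L$ with $N(Q,B)$, where $B=\{b_2,\dots,b_n\}$ and $Q$ comes from the curves in the outgoing disk. Each of those curves surrounds a subarc $\tau'\subset\tau$ starting at a fixed end of $\tau$. The corresponding curve of $Q$ bounds a neighborhood of
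\begin{equation}\label{E:comb}
\tau'\cup\bigcup_{q_i\in\tau'}\alpha_i.
\end{equation}
By Proposition~\ref{P:blocks}, it suffices to prove that $d(B,Q)\leq 2(n-1)+n(H_L+3)$.

On the region $\rho>0$, use the coordinates $(\phi,\rho)$, where $\phi=\theta-\log_3\rho\in\R/\Z$. The flow lines are vertical in these coordinates, and $\tau$ is a graph over the interval $0\leq\phi\leq\log_3\frac32$. All the arcs $\alpha_i$ lie in a rectangle $D$ over this interval, and $Z$ is a configuration in $D$. The set \eqref{E:comb} lies in the part of $D$ over the $\phi$--range of $\tau'$, and it contains every point of $Z$ in that part. After reversing the direction of $\phi$ if necessary, we conclude that
\[Q=P^x(Z)\cup\{[Z]\}.\]

The points with exponent $k$ are those with $2\cdot3^{-k-1}\leq\rho\leq3^{-k}$. They lie on the monotone curve $\phi=-k-\log_3\rho$. So horizontal lines divide $Z$ into monotone sets of sizes $n_k$, and Proposition~\ref{P:sort} gives
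\[ d\big(Q,\,P^y(Z)\cup\{[Z]\}\big)\leq n(H_L+3).\]

It remains to compare $B$ with $P^y(Z)\cup\{[Z]\}$. For $1\leq j\leq n-1$, let $o_j$ be a circle $\{\rho={\rm const}\}$ with exactly $j$ points of $Z$ below it. These circles form a pants decomposition $O$ of $\Sigma$. Starting from $B$, replace $b_n$ by $o_{n-1}$, then $b_{n-1}$ by $o_{n-2}$, and so on. Each step is an elementary move, because $\sigma$ crosses each of the circles once. Hence $d(B,O)\leq n-1$.

The same argument applies with $\sigma$ replaced by the polygonal arc in $D$ that joins the points of $Z$ in order of height. The curves around the initial subarcs of this arc are those of $P^y(Z)\cup\{[Z]\}$. So this decomposition is also within $n-1$ moves of $O$, and the triangle inequality completes the proof.
\end{proof}

\noindent{\bf Theorem~\ref{T:entropy}.} {\em \entropythm}

\begin{proof}
Let $E$ be the complement in $S^3$ of the interior of $\mathcal H$ and an open neighborhood of the trefoil. The boundaries of the two gluing disks, together with the four curves $\partial A\times\{\frac12\}$, form a pants decomposition of $\partial\mathcal H$. Apply Theorem~\ref{T:hyperbolize}(2) to obtain a pants-bounded manifold $E'$. Its volume $V_0$ does not depend on $\Gamma$.

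Glue $E'$ to the two manifolds given by Lemma~\ref{L:ear}, in the way that they sit in $S^3$. By Lemma~\ref{L:glue}, the result is a hyperbolic manifold of volume at most $2V_\oct\,n(H_L+H_R+14)+V_0$. By Theorem~\ref{T:Ghys}, it is the complement of a link in $M_\Gamma$. The theorem now follows from Theorem~\ref{T:volume}(3).
\end{proof}

Corollary~\ref{C:period} follows from this theorem and \eqref{E:fill trefoil}.

\subsection{T-links}

\noindent{\bf Theorem~\ref{T:T-link}.} {\em \Tthm}

\begin{proof}
The closure $K_0$ of $\delta_p^{\,q}$ lies on a Heegaard torus $F\subset S^3$. Fix a collar $F\times[-2,2]$. There is a rectangle $\square\subset F$ that $K_0$ crosses from bottom to top in $r$ parallel arcs, such that $K$ is obtained by replacing these arcs by the braid $\beta=\delta_2^{s_2}\cdots\delta_r^{s_r}$ inside $\square\times[-1,1]$.

Outside $\square$, the link $K_0$ consists of $r$ arcs that run from the top of $\square$ to the bottom, and possibly some parallel closed curves. Call two of the arcs parallel if they cobound a rectangle whose other two sides lie in the top and bottom of $\square$. Since $F-\square$ has Euler characteristic $-1$, the number of parallel classes is universally bounded. Enclose each class in a band. If there is only one class, split it in two, so that there are $b\geq2$ bands. Enclose the closed curves, if any, in an annulus. Up to homeomorphisms of $F$, there are only finitely many possibilities for $\square$, the bands and the annulus.

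Thicken the bands to tubes. Their union with $\square\times[-1,1]$ is a handlebody of genus $b$. Let $E$ be the complement in $F\times[-2,2]$ of this handlebody and a solid torus thickening of the annulus. Choose a pants decomposition of the boundary of the handlebody as follows. Take the $b$ meridians of the tubes and the equator that separates the two end disks of the braid. In each end disk, add $b-2$ curves that surround sets of consecutive tubes. Only finitely many decorated manifolds $E$ occur. So Theorem~\ref{T:hyperbolize}(2) gives a pants-bounded manifold $E'$ with volume at most a universal constant $V_1$.

In each tube, take the curves around the first $j$ strands, for all $j$. Together with the curves already chosen, these give a pants decomposition of each $r$--punctured end disk by curves around consecutive punctures. By Lemma~\ref{L:intervals}, each of these two decompositions is within $r-2$ moves of $P$. By Lemma~\ref{L:braids} and Proposition~\ref{P:sort}, the two copies of $P$ are within $r(\log_2r+3)$ moves of each other once $\beta$ is straightened. So Proposition~\ref{P:blocks} turns the complement of $\beta$ into a pants-bounded manifold of volume at most $2V_\oct\,r(\log_2r+7)$.

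Glue this manifold to itself through the tubes, and glue it to $E'$. The result is hyperbolic, and its volume is at most the stated bound. We recover $S^3-K$ by Dehn filling and, if there were closed curves, by gluing a Seifert fibered piece along a torus. Theorem~\ref{T:volume} completes the proof.
\end{proof}

\section{Sharpness of the upper bounds}\label{S:sharp}

We first find configurations that are hard to sort, and then realize them by Lorenz knots. Let $F_1=F_2=1,F_3=2,\dots$ be the Fibonacci numbers.

\subsection{Fibonacci lattices}

\begin{proposition}\label{P:Fibonacci}
Let $j\geq1$ be prime to $3$, so that $N=F_{2j}$ is odd. There is a configuration $Z_0$ of $(N+5)/2$ points, a multicurve $\mu\subset P^x(Z_0)$, and a multicurve $\nu$ of curves around nested $y$--intervals, such that
\[V(\mu,\nu)\geq N\log N.\]
\end{proposition}

\begin{proof}
\emph{The once-punctured torus.} Let $\varphi=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, acting on the once-punctured torus $(\R^2-\Z^2)/\Z^2$. Its mapping torus is the figure-eight knot complement, which has volume $2V_\tet$. Let $\alpha$ and $\alpha'$ be the curves in the directions $(1,0)$ and $\varphi^j(1,0)=(F_{2j+1},F_{2j})$.

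Gluing the two ends of $N(\alpha,\alpha')$ by $\varphi^j$ gives the complement of a curve in the mapping torus of $\varphi^j$. By Theorem~\ref{T:hyperbolize}(1), Lemma~\ref{L:glue} and Theorem~\ref{T:volume},
\begin{equation}\label{E:torus}
V(\alpha,\alpha')\geq 2jV_\tet.
\end{equation}

\emph{A cover of degree $N$.} Apply the linear map that sends $(1,0)$ to $(0,1)$ and $\varphi^j(1,0)$ to $(1,0)$, and let $\Lambda$ be the image of $\Z^2$. Then $\Lambda$ contains $\Z^2$ with index $N$, and both standard basis vectors are primitive in $\Lambda$. So $\Lambda/\Z^2$ has exactly one point on each circle $x=i/N$ and exactly one on each circle $y=i/N$.

The surface $T=(\R^2-\Lambda)/\Z^2$ covers the once-punctured torus with degree $N$. The preimage $\tilde\alpha$ of $\alpha$ has one vertical circle in each gap between consecutive columns of punctures. The preimage $\tilde\alpha'$ of $\alpha'$ has one horizontal circle in each gap between consecutive rows. By \eqref{E:torus},
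\begin{equation}\label{E:cover}
V(\tilde\alpha,\tilde\alpha')\geq 2jNV_\tet.
\end{equation}

\emph{A planar quotient.} Let $T'$ be obtained from $T$ by removing the three nonzero points of order two. Then $S=T'/\pm1$ is a punctured sphere, and $T'\to S$ is a double cover. Let $\mu$ and $\nu$ be the images in $S$ of the circles $x=c$ and $y=c$, respectively, where
\[c\in\Big\{\tfrac{i+1/3}{N}\ :\ 0\leq i\leq\tfrac{N-1}2\Big\}.\]
The preimage of $\mu$ in $T'$ has a circle in every gap between columns, and two circles in the gap containing $x=\frac12$. The same is true for $\nu$ and the rows. So we recover $(T,\tilde\alpha,\tilde\alpha')$ from the double cover by filling in three punctures and deleting two curves. Let $\omega$ be the golden ratio, so that $N\leq\omega^{2j}$. Using \eqref{E:cover}, we obtain
\[V(\mu,\nu)\geq jNV_\tet\geq\frac{V_\tet}{2\log\omega}\,N\log N\geq N\log N,\]
since $2\log\omega<1<V_\tet$.

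\emph{The configuration.} The sphere $(\R^2/\Z^2)/\pm1$ is obtained from the rectangle $D=[0,\frac12]\times[-\frac12,\frac12]$ by folding its left and right sides in half and gluing its top to its bottom. The image of $\partial D$ is an arc $a$. In order along $a$, the punctures on it are
\[w_1=(0,0),\quad w_2=(0,\tfrac12),\quad w_\infty=(\tfrac12,\tfrac12),\quad w_3=(\tfrac12,0).\]
Since $N$ is odd, the other $(N-1)/2$ punctures lie in the interior of $D$.

Move $w_1$, $w_2$ and $w_3$ slightly into the interior of $D$, by an isotopy supported away from $\mu$ and $\nu$. Do this so that the $(N+5)/2$ punctures now in the interior form a configuration $Z_0$. The only puncture left on $a$ is $w_\infty$, so we may identify $S$ with ${\rm int}(D)-Z_0$.

A curve of $\mu$ bounds the disk $\{x\leq c\}$. This disk misses $w_\infty$ and meets $a$ in one of its ends. Pushing the curve off that end of $a$ turns it into the boundary of a left subrectangle of $D$. Similarly, a curve of $\nu$ bounds the disk $\{|y|\leq c\}$, which misses $w_\infty$ and meets $a$ in its two ends. Pushing it off these ends turns it into the boundary of a horizontal strip in $D$. The curves of $\mu$ enclose $w_1$ and $w_2$ but not $w_3$, and those of $\nu$ enclose $w_1$ and $w_3$ but not $w_2$. So all of them are essential, and $\mu$ and $\nu$ have the required form.
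\end{proof}

\subsection{Lorenz knots of large volume}

\noindent{\bf Theorem~\ref{T:sharp}.} {\em \sharpthm}

\begin{proof}
The numbers $F_{2j}$ with $j$ prime to $3$ are $1,3,21,55,377,\dots$. Each is at most $7$ times the one before, because $F_{i+4}=7F_i-F_{i-4}$ for $i\geq4$. So we can choose such a number $N$ with
\[\tfrac17(n-5)\leq N\leq n-5.\]
Let $Z_0$, $\mu$ and $\nu$ be given by Proposition~\ref{P:Fibonacci}. The configuration $Z_0$ has $k\leq n/2$ points. Let $\pi_0$ be the permutation of $\{1,\dots,k\}$ that takes their rank in $x$ to their rank in $y$.

Define $\pi(i)=k+\pi_0(i)$ for $1\leq i\leq k$. The $k$ pairs $\{i,\pi(i)\}$ are disjoint, so $\pi$ extends to a cyclic permutation of $\{1,\dots,n\}$. Write $P^x$ and $P^y$ for the pants decompositions of the configuration $Z_\pi$. They have no curve in common, since $\pi$ preserves no proper initial segment.

The first $k$ points of $Z_\pi$ are ordered like $Z_0$ in both coordinates. So there is a $y$--decomposition $Q$ for $Z_\pi$ such that deleting curves from $(P^x,Q)$ and filling in the other $n-k$ punctures gives $(\mu,\nu)$. Hence $V(P^x,Q)\geq N\log N$. By Lemma~\ref{L:intervals}, $d(P^y,Q)\leq n-2$. Corollary~\ref{C:Lipschitz} now gives
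\begin{equation}\label{E:parent}
V(P^x,P^y)\geq N\log N-6V_\oct\,n.
\end{equation}

Let $M$ be the complement in $S^3$ of the closed braid $\beta_\pi$, its axis $c_n$, and the curves $c_2,\dots,c_{n-1}$ of $P$, placed in the disk at the start of the braid. By Lemma~\ref{L:braids}(2), cutting $M$ along that disk gives $N(P^x,P^y)$. So $M$ is hyperbolic with volume $V(P^x,P^y)$, by Theorem~\ref{T:hyperbolize}(1) and Lemma~\ref{L:glue}.

Each $c_j$ is an unknot that encircles the first $j$ strands. Filling it along the slope $-1/t_j$ inserts $t_j$ full twists in those strands. Filling all of $c_2,\dots,c_n$ therefore gives the complement in $S^3$ of the closure $K$ of
\[\Delta_2^{2t_2}\cdots\Delta_n^{2t_n}\,\beta_\pi=\delta_2^{s_2}\cdots\delta_n^{s_n},\qquad s_j=a_j-a_{j+1}+jt_j,\]
where we have used Lemma~\ref{L:braids}(1). This is a knot, because $\pi$ is cyclic.

Take all the $t_j$ large. Then all the $s_j$ are positive, so $K$ is a T-link with $r=n-1$ and $p=n$. By \cite{BK} it is a Lorenz knot. It is the closure of a positive $n$--strand braid containing a full twist, so it has braid index $n$ \cite{FW}. By Theorem~\ref{T:volume}(4), we may also assume that $K$ is hyperbolic and that $\Vol(S^3-K)\geq\Vol(M)-1$. Together with \eqref{E:parent} and $N\geq\frac17(n-5)$, this proves the inequality.

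Finally, $K=K_\gamma$ for a closed geodesic $\gamma$, by Theorem~\ref{T:Ghys}. The period of $\gamma$ is the braid index of $K$, and the bound for $M_\gamma$ follows from \eqref{E:fill trefoil}.
\end{proof}

\subsection{Other cusped surfaces}

\noindent{\bf Corollary~\ref{C:surfaces}.} {\em \surfcor}

\begin{proof}
The homeomorphism type of the link complement does not depend on the hyperbolic metric \cite{BPS}. We may therefore choose the metric in which the triangulation has zero shear along every edge. Then $X$ covers the modular surface with degree $e=6|\chi(X)|$, and the triangulation lifts to the Farey tessellation. The sequence of turns of a closed geodesic is a power of the word of its image.

Suppose a set of geodesics on $X$ has period at most $n$, where $n\geq2$. Its image $\Gamma$ also has period at most $n$. Adding a geodesic does not decrease the volume, so we may assume that $\Gamma$ has period at least two. The link in $T^1X$ is contained in the preimage of the modular link of $\Gamma$. By Theorem~\ref{T:volume}, its complement has volume at most $e\Vol(M_\Gamma)$, and Corollary~\ref{C:period} gives the upper bound.

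For the lower bound, let $\gamma$ be a geodesic of period $\lfloor n/e\rfloor$ given by Theorem~\ref{T:sharp}. Its full preimage in $X$ has period at most $n$, and the corresponding link complement has volume $e\Vol(M_\gamma)$.
\end{proof}

\end{document}
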